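\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\hocolim}{\mathop{\mathrm{hocolim}}}
\newcommand{\we}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{\textbf{A short proof of the comparison theorem\\ for the $K$-theory of $S$-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To\"en and Vezzosi proved that a good Waldhausen category and its Dwyer--Kan simplicial localization have equivalent $K$-theory spectra. We give a short proof of their theorem. The two sides are linked by a single comma category, whose projections both satisfy the hypotheses of Waldhausen's approximation theorem. We prove that theorem as well, by an induction on connectivity which uses one pullback and requires neither a cylinder functor nor factorizations in the source.
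\end{abstract}

\medskip

\textsf{Key words:} $K$-theory, simplicial localization, approximation theorem.

\textsf{MSC-class:} 19D10, 18N40, 55U35.

\tableofcontents

\section{Introduction}

The triangulated homotopy category of a Waldhausen category does not determine its $K$-theory \cite{sch}. To\"en and Vezzosi showed in \cite{tv} that the simplicial localization does. To a pointed $S$-category $T$ with fibered products they attach a Waldhausen category $M(T)$ of representable simplicial presheaves, and they put $K(T):=K(M(T))$. Their main result concerns the Waldhausen categories that they call \textit{good} (Definition \ref{dgood}).

\begin{thm}\emph{(See Theorem \ref{tmain})}\label{tintro}
For every good Waldhausen category $C$, the spectra $K(C)$ and $K(L^{H}C)$ are weakly equivalent.
\end{thm}

\begin{cor}\emph{(See Corollary \ref{cmain})}
Good Waldhausen categories with equivalent simplicial localizations have weakly equivalent $K$-theory spectra.
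\end{cor}

This note gives a simpler proof of both statements. It rests on two observations. \\

\textbf{The comma category.} The Yoneda functor $h$, from $C$ to pointed presheaves on $L^{H}C$, is exact only up to homotopy. We do not try to correct it. We consider instead the category $E$ of triples $(x,F,\varphi)$, where $x\in C$, $F\in M(L^{H}C)$ and $\varphi:h(x)\to F$ is a weak equivalence. Pullbacks along fibrations in $E$ are computed componentwise, so the projections
$$C\xleftarrow{\ p\ }E\xrightarrow{\ q\ }M(L^{H}C)$$
are exact. Both have Waldhausen's approximation property in its original, strict form. Checking this takes two factorizations for $p$, and in addition a double mapping cylinder for $q$. \\

\textbf{Approximation.} The approximation theorem has a very short proof, which gives the following statement.

\begin{prop}\emph{(See Proposition \ref{papp})}
An exact functor with the approximation property induces a weak equivalence on $K$-theory spectra, as soon as the weak equivalences of its target satisfy two-out-of-three.
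\end{prop}

One has to show that certain categories of factorizations are contractible. Each of them receives a functor from a contractible category, and the comma categories of this functor are again categories of factorizations. So if all of them are $n$-connected, all of them are $(n+1)$-connected. \\

\textbf{Earlier work.} The proof in \cite{tv} first shows that $K$-theory is invariant under exact functors inducing equivalences of simplicial localizations. For this it describes $|wC|$ in terms of $L^{H}C$ and computes the mapping spaces of $S_{n}C$. It then passes through presheaves on $C$, using a Yoneda lemma for pseudo-model categories and the comparison between presheaves on $C$ and on $L^{H}C$. None of these steps occurs below.

The closest later results are those of Cisinski \cite{ci} and of Blumberg and Mandell \cite{bm}. Under mild hypotheses, they prove that a functor which is exact (or only weakly exact) and induces an equivalence of homotopy categories is a $K$-theory equivalence. Cisinski uses a generalized approximation theorem and a combinatorial characterization of derived equivalences. Blumberg and Mandell decompose $|wS_{n}C|$ as a homotopy coend of mapping spaces. Our Proposition \ref{pcomp} is close to a special case of their results, and the novelty lies in its proof. Comparisons with the $K$-theory of quasi-categories can be found in \cite{bgt,ba}.

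Waldhausen's approximation theorem \cite[Thm. 1.6.7]{wa} assumes a cylinder functor on the source, and Schlichting \cite[App. A]{sch2} weakened this to the existence of factorizations. Both proofs reduce by subdivision to diagrams indexed by finite posets, and then resolve these diagrams in order to build cones on them. Our induction replaces this argument. Inductions on connectivity are familiar from the theory of hypercoverings (compare \cite[\S 6.5.3]{lu}), but we have not seen one used for this theorem, nor the theorem stated without a hypothesis of this kind on the source. The passage from $S_{1}$ to $S_{n}$ is Waldhausen's \cite[Lemma 1.6.6]{wa}. The category $E$ is modelled on the auxiliary category in the proof of \cite[1.9.8]{tt}; a replacement of weakly exact functors by exact ones is also used in \cite[Prop. 5.3]{ch}. \\

\textbf{What is taken for granted.} From \cite{tv} we take only definitions. We use Quillen's Theorem A, standard facts on simplicial spaces and model categories, the basic properties of the $S_{\bullet}$-construction, and the classical description of the mapping spaces of $L^{H}C$ by spans (Theorem \ref{tdk}). \\

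\textbf{Organization of the paper.} Section 2 collects what we need about $L^{H}C$. Section 3 proves the approximation theorem. Section 4 recalls the definition of $K(T)$ and constructs $h$. The comparison is carried out in Section 5, and Section 6 records a by-product. \\

\textbf{Conventions.} As in \cite{tv}, a \textit{Waldhausen category} is a category with \textit{fibrations} and weak equivalences, satisfying the duals of the axioms of \cite[\S 1.1, \S 1.2]{wa}. Thus it has a zero object $*$, every $x\to *$ is a fibration, pullbacks of fibrations exist and are fibrations, and the gluing axiom holds. A \textit{fibration square} is the pullback square of a diagram $x_{1}\to x_{0}\leftarrow x_{2}$ in which one arrow is a fibration. An \textit{exact} functor preserves $*$, fibrations, weak equivalences and fibration squares.

The $m$-th space of the spectrum $K(C)$ is $|wS_{\bullet}\cdots S_{\bullet}C|$, with $m$ copies of $S_{\bullet}$. The Waldhausen category $S_{n}C$ is naturally equivalent to that of towers of fibrations $x_{n}\to\dots\to x_{1}\to x_{0}=*$. Weak equivalences of towers are levelwise, and $x\to y$ is a fibration if every $x_{i}\to x_{i-1}\times_{y_{i-1}}y_{i}$ is one \cite[\S 1.1, \S 1.3]{wa}.

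An \textit{$S$-category} $T$ is a simplicially enriched category, with mapping spaces $T(x,y)$. An \textit{equivalence} of $S$-categories is a functor which is a weak equivalence on mapping spaces and is essentially surjective on $\pi_{0}$. The hammock localization \cite{dk1} is written $L^{H}C$. It receives a functor from $C$, and $\pi_{0}L^{H}C=\Ho(C)$. Model categories have functorial factorizations, as in \cite{hi,ho}.

We write $|A|$ for the nerve of a category $A$. ``Contractible'' means weakly contractible, and $(-1)$-connected means non-empty. A map is $(n+1)$-connected if its homotopy fibers are $n$-connected. Presheaves and nerves are taken in large enough universes.

\section{Good Waldhausen categories and their localization}

\begin{df}\label{dgood}
A Waldhausen category $C$ is \emph{good} if it can be identified with a full subcategory of the category $\mathcal{M}^{f}$ of fibrant objects in a pointed model category $\mathcal{M}$, in such a way that
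\begin{enumerate}
\item $C$ contains $*$ and is closed under pullbacks along fibrations;
\item every object of $\mathcal{M}^{f}$ weakly equivalent to an object of $C$ lies in $C$;
\item the fibrations and weak equivalences of $C$ are those of $\mathcal{M}$.
\end{enumerate}
\end{df}

In \cite[Def. 2.1]{tv} the embedding is required to preserve finite limits. We only need the consequence (1).

Let $C$ be good. The following properties are inherited from $\mathcal{M}$. A morphism of $C$ is a weak equivalence if and only if it is invertible in $\Ho(C)$. Every morphism of $C$ factors functorially as a weak equivalence followed by a fibration, and $C$ is a category of fibrant objects in the sense of \cite{br}. The functor $\Ho(C)\to\Ho(\mathcal{M})$ is full, because the source of a trivial fibration onto an object of $C$ lies in $C$.

Let $\Span(x,y)$ be the category of diagrams $x\xleftarrow{\sim}a\to y$ in $C$, the morphisms being the weak equivalences $a\to a'$ that commute with both legs.

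\begin{thm}\label{tdk}
In a category of fibrant objects $C$, the canonical map
$$|\Span(x,y)|\longrightarrow L^{H}C(x,y),$$
which is natural in $y$, is a weak equivalence.
\end{thm}

This is \cite[Prop. 6.2]{dk1}, together with the fact that $C$ has a homotopy calculus of right fractions. See \cite{we,ci,nss} for proofs, \cite{lo} for this formulation and \cite{ac} for a recent account. Looking at $\pi_{0}$ and factoring the leg $a\to y$, we obtain:
\begin{equation}\label{efrac}
\textit{every morphism of $\Ho(C)$ is an isomorphism followed by a fibration of $C$.}
\end{equation}

The next lemma is a standard consequence of the comparison with function complexes in \cite{dk2}. We derive it from Theorem \ref{tdk}, so as to make the required naturality visible.

\begin{lem}\label{lmap}
Let $C$ be good and $x\in C$. The functor $L^{H}C(x,-)$ sends fibration squares to homotopy pullback squares, and $L^{H}C(x,*)$ and $L^{H}C(*,x)$ are contractible.
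\end{lem}

\textit{Proof:} Choose a cosimplicial resolution $\epsilon:x^{\bullet}\to x$ in $\mathcal{M}$ which is a levelwise trivial fibration, taking the constant one if $x=*$. Each $x^{k}$ lies in $C$. The functor $\Hom(x^{\bullet},-)$ preserves limits, fibrations and trivial fibrations \cite[\S 16.5]{hi}. It therefore suffices to link $\Hom(x^{\bullet},y)$ to $|\Span(x,y)|$ by weak equivalences natural in $y\in C$.

Let $\Span'\subset\Span(x,y)$ be the full subcategory where $a\to x$ is a trivial fibration. The functorial factorization of $a\to x\times y$ shows that this inclusion is a homotopy equivalence. Sending $x^{k}\to y$ to $x\leftarrow x^{k}\to y$ defines a functor from the category of simplices of $\Hom(x^{\bullet},y)$ to $\Span'$. Its comma category over $x\leftarrow a\to y$ is the category of simplices of the fiber over $\epsilon$ of the trivial fibration $\Hom(x^{\bullet},a)\to\Hom(x^{\bullet},x)$, so Theorem A applies. Finally, a simplicial set is naturally weakly equivalent to the nerve of its category of simplices. \hfill $\Box$

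\section{The approximation theorem}

For a functor $\pi:B\to A$ and $a\in A$, let $\pi/a$ be the category of pairs $(b,\pi(b)\to a)$. We need the following well-known variant of Theorem A.

\begin{lem}\label{lconn}
Let $n\geq -1$. If $B$ is contractible and every $\pi/a$ is $n$-connected, then $A$ is $(n+1)$-connected.
\end{lem}

\textit{Proof:} As in the proof of Theorem A \cite[\S 1]{qu}, we have $\hocolim_{a\in A}|\pi/a|\simeq|B|$. Each map $|\pi/a|\to *$ is $(n+1)$-connected. Realization of simplicial spaces preserves $(n+1)$-connected maps \cite[\S 2]{erw}, and hence so do homotopy colimits. Thus $|A|\simeq\hocolim_{A}*$ receives an $(n+1)$-connected map from a contractible space. \hfill $\Box$

\begin{prop}\label{papp}
Let $p:E\to D$ be an exact functor between Waldhausen categories, and let the weak equivalences of $D$ satisfy two-out-of-three. Assume that $p$ has the \emph{approximation property}:
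\begin{enumerate}
\item[\emph{(A1)}] a morphism of $E$ is a weak equivalence whenever its image is;
\item[\emph{(A2)}] every morphism $u:Y\to p(e)$ of $D$ can be written as $p(f)\circ v$, with $f:c\to e$ a fibration of $E$ and $v:Y\to p(c)$ a weak equivalence.
\end{enumerate}
Then $K(p):K(E)\to K(D)$ is a levelwise weak equivalence of spectra.
\end{prop}

\textit{Proof:} Given $e\in E$ and $u:Y\to p(e)$, let $A(e,u)$ be the category of triples $(c,f,v)$, where $f:c\to e$ is \textit{any} morphism, $v:Y\to p(c)$ is a weak equivalence, and $p(f)v=u$. Its morphisms are the morphisms $c\to c'$ compatible with $f$ and $v$. They are weak equivalences, by two-out-of-three and (A1).

\medskip

\noindent\textsl{Claim:} For every $n\geq -1$, all the categories $A(e,u)$ are $n$-connected.

\medskip

By (A2), $A:=A(e,u)$ has an object $a_{0}=(c_{0},f_{0},v_{0})$ in which $f_{0}$ is a fibration. This settles the case $n=-1$. Assume the claim for $n$, and consider the forgetful functor $\pi:A/a_{0}\to A$, whose source has a final object. Let $a=(c,f,v)\in A$. Since $f_{0}$ is a fibration, $c_{0}\times_{e}c$ exists and is preserved by $p$, so $v_{0}$ and $v$ define a morphism $(v_{0},v):Y\to p(c_{0}\times_{e}c)$. An object of $\pi/a$ is an object of $A$ with a morphism to $a_{0}$ and a morphism to $a$. By the universal property of the pullback,
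$$\pi/a\;\cong\;A\big(c_{0}\times_{e}c,\,(v_{0},v)\big).$$
This category is $n$-connected by assumption. By Lemma \ref{lconn}, $A$ is $(n+1)$-connected, and the claim follows.

The comma category of $wE\to wD$ under an object $Y$ is $A(*,Y\to *)$, which is contractible by the claim. By Theorem A, $|wE|\to|wD|$ is a weak equivalence.

Next, $S_{n}p$ satisfies the hypotheses of the proposition. Only (A2) needs an argument. Given a morphism of towers $Y\to p(e)$, put $c_{0}=*$. Suppose that $c_{i-1}\to e_{i-1}$ and $Y_{i-1}\we p(c_{i-1})$ have been constructed. Apply (A2) to the induced morphism $Y_{i}\to p(c_{i-1}\times_{e_{i-1}}e_{i})$. This gives a fibration $c_{i}\to c_{i-1}\times_{e_{i-1}}e_{i}$ and a weak equivalence $Y_{i}\to p(c_{i})$. Since $e_{i}\to e_{i-1}$ is a fibration, so is $c_{i}\to c_{i-1}$. We obtain a tower $c$, a fibration $c\to e$ and a weak equivalence $Y\to p(c)$, as required.

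By iteration, all the maps $|wS_{n_{1}}\cdots S_{n_{m}}E|\to|wS_{n_{1}}\cdots S_{n_{m}}D|$ are weak equivalences. We conclude by taking realizations. \hfill $\Box$

\section{$K$-theory of $S$-categories}

Let $T$ be an $S$-category. We denote by $\widehat{T}_{*}$ the simplicial model category of pointed simplicial presheaves on $T$, with objectwise fibrations and weak equivalences, and by $[-,-]$ the morphisms in $\Ho(\widehat{T}_{*})$. A presheaf is \textit{representable} if, after forgetting any base point, it is weakly equivalent to some $T(-,x)$. We say that $T$ is \textit{pointed} if it has an object $*$ such that all $T(x,*)$ and $T(*,x)$ are contractible.

\begin{df}\label{dK}
For $T$ pointed, let $M(T)\subset\widehat{T}_{*}$ be the full subcategory of fibrant representable presheaves. If $M(T)$ is closed under pullbacks along fibrations, then it is a good Waldhausen category. In that case we say that $K(T)$ \emph{is defined}, and we put $K(T):=K(M(T))$.
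\end{df}

This is the spectrum of \cite[Def. 5.2]{tv}, where the closure property is obtained by assuming that $T$ has fibered products. For $T=L^{H}C$ the closure property will come out of our proof.

Call a class $\xi\in\pi_{0}F(x)$ \textit{universal} if the map $T(-,x)\to F$ given by a vertex of $\xi$ is a weak equivalence. The choice of vertex does not matter, and weak equivalences of presheaves preserve and reflect universality. Hence $F$ is representable if and only if it has a universal class.

\begin{lem}\label{lyon}
Let $T$ be pointed, let $F,G\in\widehat{T}_{*}$ be representable, and let $\xi\in\pi_{0}F(x)$ be universal. Then $\alpha\mapsto\alpha(\xi)$ is a bijection $[F,G]\to\pi_{0}G(x)$, and $\alpha$ is invertible if $\alpha(\xi)$ is universal.
\end{lem}

\textit{Proof:} We may assume that $F$ and $G$ are fibrant. Choose a vertex of $T(*,x)$, and let $P_{x}$ be the mapping cone of $T(-,*)\to T(-,x)$, pointed by its cone point. It is cofibrant in $\widehat{T}_{*}$. The inclusion $T(-,x)\to P_{x}$ is a weak equivalence, because $T(-,*)$ is objectwise contractible.

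By the enriched Yoneda lemma, the space of pointed maps $P_{x}\to G$ is the standard homotopy fiber of $G(x)\to G(*)$. Since $G(*)$ is contractible, its projection to $G(x)$ is a trivial fibration. The same holds for $F$, so $\xi$ extends to a pointed map $P_{x}\to F$, which is a weak equivalence. Thus $[F,G]\cong[P_{x},G]\cong\pi_{0}G(x)$. A map $P_{x}\to G$ is a weak equivalence exactly when its restriction to $T(-,x)$ is one, which gives the last assertion. \hfill $\Box$ \\

Now let $C$ be good and $T:=L^{H}C$, which is pointed by Lemma \ref{lmap}. The morphism $*\to x$ of $C$ has a retraction, so $T(-,*)$ is a subpresheaf of $T(-,x)$. We define
$$h:C\longrightarrow\widehat{T}_{*},\qquad h(x):=T(-,x)/T(-,*).$$

\begin{lem}\label{lh}
The functor $h$ has the following properties.
\begin{enumerate}
\item[\emph{(H1)}] $h(*)=*$, and $h$ sends fibration squares to homotopy pullback squares.
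\item[\emph{(H2)}] $h$ preserves and reflects weak equivalences.
\item[\emph{(H3)}] The induced functor $\Ho(C)\to\Ho(\widehat{T}_{*})$ is full.
\end{enumerate}
Moreover, $M(T)$ consists of the fibrant objects weakly equivalent to some $h(x)$.
\end{lem}

\textit{Proof:} The quotient map $T(-,x)\to h(x)$ collapses an objectwise contractible subpresheaf, so it is a natural weak equivalence of unpointed presheaves. Hence (H1) follows from Lemma \ref{lmap}, and $h$ preserves weak equivalences because they are invertible in $\pi_{0}T$.

The class of the identity in $\pi_{0}h(x)(x)$ is universal. For $g:x\to y$ in $\Ho(C)$, the morphism $h(g)$ sends this class to $g\in\pi_{0}T(x,y)=\pi_{0}h(y)(x)$. By Lemma \ref{lyon}, $\Ho(C)\to\Ho(\widehat{T}_{*})$ is therefore fully faithful. This gives (H3) and the rest of (H2). The same lemma shows that a pointed presheaf with a universal class at $x$ is weakly equivalent to $h(x)$. \hfill $\Box$

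\section{Comparison}

We isolate the main step in a form that will also yield the invariance of $K(T)$ under equivalences.

Let $C$ be a good Waldhausen category, $T$ any $S$-category, and $h:C\to\widehat{T}_{*}$ any functor satisfying (H1), (H2) and (H3). Let $D\subset\widehat{T}_{*}$ be the full subcategory of fibrant objects weakly equivalent to some $h(x)$. Let $E=E(h)$ be the category of triples
$$(x,F,\varphi),\qquad x\in C,\quad F\in D,\quad \varphi:h(x)\we F.$$
A morphism $(x,F,\varphi)\to(x',F',\varphi')$ is a pair $(f:x\to x',\,\alpha:F\to F')$ with $\alpha\varphi=\varphi'h(f)$. It is a fibration, or a weak equivalence, if both $f$ and $\alpha$ are.

\begin{prop}\label{pcomp}
The categories $D$ and $E$ are Waldhausen categories, and the projections $p:E\to C$ and $q:E\to D$ are exact and induce weak equivalences
$$K(C)\xleftarrow{\ \sim\ }K(E)\we K(D).$$
\end{prop}

\textit{Proof:} \textsl{Step 1: the category $E$.} The triple $(*,*,\mathrm{id})$ is a zero object, and every morphism to it is a fibration. Consider a diagram
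$$(x_{1},F_{1},\varphi_{1})\longrightarrow(x_{0},F_{0},\varphi_{0})\longleftarrow(x_{2},F_{2},\varphi_{2})$$
whose first arrow is a fibration. The $\varphi_{i}$ induce a map
$$\varphi:h(x_{1}\times_{x_{0}}x_{2})\longrightarrow F_{1}\times_{F_{0}}F_{2}.$$
By (H1), it is one corner of a map between homotopy pullback squares. The other three corners are weak equivalences, so $\varphi$ is one too. The resulting triple thus lies in $E$, and it is the pullback of the diagram. The remaining axioms hold componentwise. So $E$ is a Waldhausen category, and both projections preserve all of its structure. In a morphism $(f,\alpha)$, the component $f$ is a weak equivalence if and only if $\alpha$ is, by (H2). Hence $p$ and $q$ satisfy (A1).

\medskip

\textsl{Step 2: $p$ satisfies} (A2). Let $e=(b,G,\beta)\in E$, and let $y\to b$ be a morphism of $C$. Factor it as a weak equivalence $y\to x$ followed by a fibration $f:x\to b$. Then factor $\beta h(f)$ as a weak equivalence $\varphi:h(x)\to F$ followed by a fibration $F\to G$. The fibration $(x,F,\varphi)\to e$ is the one required.

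\medskip

\textsl{Step 3: $q$ satisfies} (A2). Let $e=(b,G,\beta)\in E$, and let $u:Y\to G$ be a morphism of $D$. Choose an isomorphism $\theta:h(x)\to Y$ in $\Ho(\widehat{T}_{*})$. By (H3), $\beta^{-1}u\theta$ comes from a morphism $x\to b$ of $\Ho(C)$. By (\ref{efrac}), after changing $x$ and $\theta$ we may assume that this morphism is a fibration $f$ of $C$. Then $u\theta=\beta h(f)$ in $\Ho(\widehat{T}_{*})$.

Let $r:Q\to h(x)$ be a cofibrant replacement. As $Y$ is fibrant, $\theta r$ is represented by a weak equivalence $t:Q\to Y$. As $G$ is fibrant, $ut$ and $\beta h(f)r$ are joined by a homotopy $Q\wedge\Delta^{1}_{+}\to G$. This homotopy defines a map to $G$ from the double mapping cylinder
$$Z:=Y\cup_{t}(Q\wedge\Delta^{1}_{+})\cup_{r}h(x),$$
which restricts to $u$ on $Y$ and to $\beta h(f)$ on $h(x)$. Since $t$ and $r$ are objectwise weak equivalences, so are the inclusions of $Y$ and $h(x)$ into $Z$.

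Factor $Z\to G$ as a weak equivalence $Z\to F$ followed by a fibration $F\to G$. Then $c:=(x,F,h(x)\to F)$ is an object of $E$, the morphism $c\to e$ is a fibration, and $u$ is the composite $Y\we F=q(c)\to q(e)$.

\medskip

\textsl{Step 4: conclusion.} It remains to see that $D$ is closed under pullbacks along fibrations, a fact not used so far. Let $F_{1}\to F_{0}\leftarrow F_{2}$ be a diagram in $D$ in which one arrow is a fibration. Step 3, applied to $F_{0}\to *$, gives a weak equivalence $F_{0}\to q(e_{0})$. Applied to $F_{i}\to q(e_{0})$ for $i=1,2$, it gives fibrations $e_{i}\to e_{0}$ and weak equivalences $F_{i}\to q(e_{i})$ over $q(e_{0})$. Hence
$$F_{1}\times_{F_{0}}F_{2}\longrightarrow q(e_{1})\times_{q(e_{0})}q(e_{2})=q(e_{1}\times_{e_{0}}e_{2})$$
is a weak equivalence, and its source lies in $D$. So $D$ is a good Waldhausen category, and Proposition \ref{papp} applies to $p$ and to $q$. \hfill $\Box$

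\begin{thm}\label{tmain}
Let $C$ be a good Waldhausen category. Then $K(L^{H}C)$ is defined, and it is isomorphic to $K(C)$ in the homotopy category of spectra.
\end{thm}

\textit{Proof:} Apply Proposition \ref{pcomp} to the functor $h$ of Lemma \ref{lh}, for which $D=M(L^{H}C)$. \hfill $\Box$ \\

The same proposition shows that $K(T)$ is invariant under equivalences.

\begin{prop}\label{pinv}
Let $f:T\to T'$ be an equivalence of pointed $S$-categories. If one of $K(T)$ and $K(T')$ is defined, then so is the other, and they are weakly equivalent.
\end{prop}

\textit{Proof:} The restriction functor $f^{*}:\widehat{T'}_{*}\to\widehat{T}_{*}$ preserves limits, fibrations and weak equivalences. It reflects weak equivalences, because $f$ is essentially surjective. Since $T(-,x)\to f^{*}T'(-,fx)$ is a weak equivalence, a class in $\pi_{0}F(fx)$ is universal for $F$ if and only if it is universal for $f^{*}F$. Every representable $F$ has a universal class at some $fx$. Therefore $F$ is representable if and only if $f^{*}F$ is. In particular, if $K(T)$ is defined then so is $K(T')$.

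Assume now that $K(T')$ is defined. The functor $f^{*}:M(T')\to\widehat{T}_{*}$ satisfies (H1) and (H2). Let $F,G\in M(T')$, where $F$ has a universal class at $fx$. Lemma \ref{lyon} identifies $[F,G]\to[f^{*}F,f^{*}G]$ with the identity of $\pi_{0}G(fx)$. Since $\Ho(M(T'))\to\Ho(\widehat{T'}_{*})$ is full, (H3) holds too. Finally, for $x\in T$, let $F\in M(T')$ be a fibrant replacement of the cone $P_{fx}$. By Lemma \ref{lyon}, every pointed presheaf on $T$ with a universal class at $x$ is weakly equivalent to $f^{*}F$. So $D=M(T)$, and Proposition \ref{pcomp} concludes the proof. \hfill $\Box$

\begin{cor}\label{cmain}
Let $C$ and $C'$ be good Waldhausen categories such that $L^{H}C$ and $L^{H}C'$ are isomorphic in the homotopy category of $S$-categories. Then $K(C)$ and $K(C')$ are isomorphic in the homotopy category of spectra.
\end{cor}

\textit{Proof:} The equivalences of $S$-categories are the weak equivalences of a model structure \cite{be}, so $L^{H}C$ and $L^{H}C'$ are linked by a chain of equivalences. Being pointed is invariant under equivalences. Apply Proposition \ref{pinv} along the chain, and Theorem \ref{tmain} at its two ends. \hfill $\Box$

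\section{Final comments}

\textbf{Derived invariance.} In \cite{tv}, the comparison theorem is deduced from an invariance statement for exact functors \cite[Prop. 3.2]{tv}. Here the order can be reversed. We even obtain the stronger form of that statement which is a special case of \cite{ci,bm}.

\begin{cor}
Let $f:C\to C'$ be an exact functor between good Waldhausen categories. If $\Ho(C)\to\Ho(C')$ is an equivalence, then $K(f)$ is a weak equivalence.
\end{cor}

\textit{Proof:} Let $h$ be the functor of Lemma \ref{lh} for $C'$. The composite $hf$ also satisfies (H1), (H2) and (H3), and it defines the same category $D$. The exact functor $E(hf)\to E(h)$ given by $(x,F,\varphi)\mapsto(fx,F,\varphi)$ lies over $f$ and over the identity of $D$. The result follows from Proposition \ref{pcomp} and two-out-of-three. \hfill $\Box$ \\

\textbf{Higher homotopies.} Step 3 uses only morphisms of homotopy categories and a single homotopy. The higher structure of $L^{H}C$ enters through condition (H1), which is what gives $E$ its pullbacks. The induction of Section 3 turns these pullbacks into control over all homotopy groups, so the spaces $|wS_{n}C|$ never have to be computed.

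\begin{thebibliography}{99}

\bibitem{ac} K. Arakawa, B. Cnossen, Hammock localization via Segal animae, preprint arXiv:2608.19870.

\bibitem{ba} C. Barwick, On the algebraic $K$-theory of higher categories, J. Topol. 9 (2016), 245--347.

\bibitem{be} J. Bergner, A model category structure on the category of simplicial categories, Trans. Amer. Math. Soc. 359 (2007), 2043--2058.

\bibitem{bgt} A. Blumberg, D. Gepner, G. Tabuada, A universal characterization of higher algebraic $K$-theory, Geom. Topol. 17 (2013), 733--838.

\bibitem{bm} A. Blumberg, M. Mandell, Algebraic $K$-theory and abstract homotopy theory, Adv. Math. 226 (2011), 3760--3812.

\bibitem{br} K. Brown, Abstract homotopy theory and generalized sheaf cohomology, Trans. Amer. Math. Soc. 186 (1973), 419--458.

\bibitem{ch} E. M. Cherradi, Flat functors in the context of fibration categories, preprint arXiv:2602.17347.

\bibitem{ci} D.-C. Cisinski, Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees, J. K-Theory 6 (2010), 505--546.

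\bibitem{dk1} W. Dwyer, D. Kan, Calculating simplicial localizations, J. Pure Appl. Algebra 18 (1980), 17--35.

\bibitem{dk2} W. Dwyer, D. Kan, Function complexes in homotopical algebra, Topology 19 (1980), 427--440.

\bibitem{erw} J. Ebert, O. Randal-Williams, Semisimplicial spaces, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem{hi} P. Hirschhorn, Model categories and their localizations, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{ho} M. Hovey, Model categories, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{lo} Z. L. Low, Cocycles in categories of fibrant objects, preprint arXiv:1502.03925.

\bibitem{lu} J. Lurie, Higher topos theory, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{nss} T. Nikolaus, U. Schreiber, D. Stevenson, Principal $\infty$-bundles: presentations, J. Homotopy Relat. Struct. 10 (2015), 565--622.

\bibitem{qu} D. Quillen, Higher algebraic $K$-theory I, in: Lecture Notes in Math. 341, Springer, 1973, 85--147.

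\bibitem{sch} M. Schlichting, A note on $K$-theory and triangulated categories, Invent. Math. 150 (2002), 111--116.

\bibitem{sch2} M. Schlichting, Negative $K$-theory of derived categories, Math. Z. 253 (2006), 97--134.

\bibitem{tt} R. Thomason, T. Trobaugh, Higher algebraic $K$-theory of schemes and of derived categories, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem{tv} B. To\"en, G. Vezzosi, A remark on $K$-theory and $S$-categories, Topology 43 (2004), 765--791.

\bibitem{wa} F. Waldhausen, Algebraic $K$-theory of spaces, in: Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\bibitem{we} M. Weiss, Hammock localization in Waldhausen categories, J. Pure Appl. Algebra 138 (1999), 185--195.

\end{thebibliography}

\end{document}
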